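\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\M{{\mathcal M}}
\def\F{{\mathcal F}}
\def\one{{\mathbf 1}}

\begin{document}

\title[Signed Coulomb particles]{The 2-D signed Coulomb particle model: mean field limit with vanishing noise.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ planar Brownian particles with charges $\pm1$ in mean field Coulomb interaction, with neither cut-off nor annihilation. We prove that they converge to the inviscid two-species equation of Groma and Balogh when their diffusion coefficient goes to $0$ no faster than $N^{-1}e^{A\sqrt{\log N}}$. The power $N^{-1}$ is optimal: below $1/(2N)$, with probability bounded from below, the system collapses before time $1/N$. The convergence is trajectorial, and it extends to every smooth force which is homogeneous of degree $-1$, such as the force between edge dislocations.
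\end{abstract}

\maketitle

\section{\bf Introduction and main results.}\label{Intro}

The Groma--Balogh system \cite{GB} is a basic continuum model for a cloud of parallel dislocations of both signs. With a diffusion term, it is also the drift-diffusion model of a binary electrolyte. We consider it in the plane, in the form
\begin{equation}\label{eqPDE}
\partial_t\rho^\pm_t\pm\nabla\cdot(\rho_t^\pm u_t)=\nu\,\Delta\rho^\pm_t\,,\qquad u_t=K*(\rho^+_t-\rho^-_t)\,.
\end{equation}
Here $\nu\in[0,1]$, the Groma--Balogh case being $\nu=0$, and $K:\R^2\setminus\{0\}\to\R^2$ is smooth and homogeneous of degree $-1$. The main example is the \emph{Coulomb case} $K(x)=x/|x|^2$, which describes charges or screw dislocations. Edge dislocations correspond to $K=\nabla(\log|x|-x_1^2/|x|^2)$. The initial densities $\rho_0^\pm\geq0$ are fixed, Lipschitz and compactly supported, with $\int(\rho_0^++\rho_0^-)\,dx=1$.

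We call \emph{regular solution with constant $L$} a weakly continuous distributional solution, made of integrable functions, such that $0\leq\rho_t^\pm\leq L$, $|u_t|\leq L$ and $u_t$ is $L$-Lipschitz. The next statement is of a standard kind. A proof is given in subsection \ref{secPDE}.

\begin{proposition}\label{propPDE}
There exist $T>0$ and $L$ such that, for every $\nu\in[0,1]$, \eqref{eqPDE} has a unique regular solution on $[0,T]$, with constant $L$. In the Coulomb case $T$ is arbitrary.
\end{proposition}

Let $(q_i,X_0^i)$ be i.i.d. with $\P(q_i=\pm1,\,X_0^i\in dx)=\rho_0^\pm(x)\,dx$, and let the $B^i$ be independent planar Brownian motions. To a regular solution we associate the non linear diffusions
\begin{equation}\label{eqY}
dY^i_t=\sqrt{2\nu}\,dB^i_t+q_i\,u_t(Y^i_t)\,dt\,,\qquad Y^i_0=X^i_0\,.
\end{equation}
The pairs $(q_i,Y^i)$ are i.i.d. Uniqueness for linear Fokker--Planck equations with Lipschitz drift gives $\P(q_i=\pm1,\,Y^i_t\in dx)=\rho_t^\pm(x)\,dx$. We write $y^i$ for the process \eqref{eqY} associated with the solution for $\nu=0$. The particle system behind \eqref{eqPDE} is, for $i=1,\dots,N$,
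\begin{equation}\label{eqsys}
dX^i_t=\sqrt{2\nu}\,dB^i_t+\frac{q_i}{N}\sum_{j\neq i}q_j\,K(X^i_t-X^j_t)\,dt\,.
\end{equation}
Opposite charges may collide, so we specify what a solution is.

\begin{definition}\label{defsol}
A solution consists of a filtered probability space, on which the $(q_i,X^i_0)$ are $\F_0$-measurable and $(B^i)_i$ is an $(\F_t)$-Brownian motion, of a stopping time $\zeta\leq T$, and of a continuous adapted process $X$. We require that, almost surely, $\int_0^\zeta|X^i_t-X^j_t|^{-1}dt<\infty$ for $i\neq j$ and \eqref{eqsys} holds on $[0,\zeta]$.
\end{definition}

Our aim is to derive the inviscid equation from the singular system \eqref{eqsys}, and to find how much noise this derivation requires.
\medskip

With one sign and a repulsive force no noise is needed, by the modulated energy method of Serfaty \cite{Ser}. With two signs the energy is not bounded from below, and the two species are carried by opposite fields. Garroni, van Meurs, Peletier and Scardia \cite{GMPS} obtained the Groma--Balogh equations from deterministic particles whose force is smoothed at a length tending to $0$ logarithmically slowly. They also showed that convergence can fail for a short smoothing length, because of dipoles. For the singular force, van Meurs, Peletier and Slangen \cite{MPS} constructed solutions of \eqref{eqsys} in the Coulomb case and obtained a mean field limit by tightness, at a fixed level of noise. Well-posedness for fixed $N$ is studied further by van Meurs and Tardy \cite{MT}, and a one dimensional model with annihilation is treated in \cite{MPP}.

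For attractive forces and one species, see \cite{FJ,BJW} for the limit at fixed noise, \cite{CP,FT,Tar} for the collisions, and Nguyen and Serfaty \cite{NS} for a recent approach by multiscale mollification. To our knowledge, the planar inviscid system with two signs had not been derived from particles with the true singular force, for any rate $\nu_N\to0$.
\medskip

Here is the main result.

\begin{theorem}\label{thmmain}
Let $T$ and $L$ be such that \eqref{eqPDE} has a regular solution on $[0,T]$ with constant $L$ for every $\nu\in[0,1]$. In the Coulomb case any $T$ is allowed. There are positive constants $A,c,C$ such that the following holds for $N$ large enough.
\begin{itemize}
\item If $N^{-1}e^{A\sqrt{\log N}}\leq\nu\leq1$, there is a solution of \eqref{eqsys} with $\P(\zeta<T)\leq N^{-c\log N}$. Moreover every solution satisfies, with probability at least $1-N^{-c\log N}$,
\begin{equation}\label{eqmain}
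\max_{i\leq N}\ \sup_{t\leq\zeta}\,|X^i_t-Y^i_t|\leq N^{-1/2}\,e^{\frac A3\sqrt{\log N}}\,.
\end{equation}
\item In the same range of $\nu$, every solution with $\P(\zeta<T)\leq1/N$ satisfies, for all $i$,
\begin{equation}\label{eqinv}
\E\Big[1\wedge\sup_{t\leq T}|X^i_{t\wedge\zeta}-y^i_t|\Big]\leq C\sqrt\nu\,.
\end{equation}
Hence, if $\nu=\nu_N\to0$, the empirical measures $\frac1N\sum_{i:\,q_i=\pm1}\delta_{X^i_{t\wedge\zeta}}$ converge weakly, in probability, to the solution $\rho^\pm_t$ of \eqref{eqPDE} with $\nu=0$.
\item In the Coulomb case, assume that $\int\rho_0^+\rho_0^-\,dx>0$ and let $\gamma<1/2$. There is $c_\gamma>0$ such that, for $N$ large depending on $\gamma$ and $0\leq\nu\leq\gamma/N$, every solution satisfies $\P(\zeta<1/N)\geq c_\gamma$.
\end{itemize}
\end{theorem}

Thus the critical size of the noise is $N^{-1+o(1)}$. In particular $\nu_N=N^{-\alpha}$ leads to the Groma--Balogh equations for every $\alpha\in(0,1)$, and to collapse for every $\alpha>1$. The window $1/2\leq N\nu<e^{A\sqrt{\log N}}$ is not covered. We do not claim uniqueness for \eqref{eqsys}; the estimates hold for all solutions.

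The starting point is the idea used by Cattiaux and P\'ed\`eches \cite{CP} for Keller--Segel particles. The squared size of a group of particles is a squared Bessel process, whose dimension is lowered by the attraction inside the group, up to a remainder due to the other particles. For \eqref{eqsys}, each neighbour changes the dimension by $O(1/(N\nu))$. The whole system is far too large for this to be useful, so we apply the idea in cells slightly larger than the typical spacing $N^{-1/2}$. Such a cell contains much fewer than $N\nu$ particles, and the dimension stays close to $2$. We exploit this through negative moments of the distances, as in Fournier and Jourdain \cite{FJ}.

The rest of the proof combines a discrete Calder\'on--Zygmund estimate, as in Long's analysis of the random vortex method \cite{Lon}, with a stopping argument in the spirit of \cite{LP}. We also freeze the drift on short time intervals, as in \cite{FP}. The noise is used only on these intervals, which is why no factor $e^{t/\nu}$ appears.

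\section{Study of the system \eqref{eqsys}.}\label{secstudy}

A squared Bessel process of dimension $d$ is a non negative solution of
$$dZ_t=2\sqrt{Z_t}\,d\beta_t+d\cdot dt\,,$$
where $\beta$ is a real Brownian motion. It avoids the origin if $d\geq2$, and is instantaneously reflected there if $0<d<2$. If $d<0$ it cannot be continued after reaching the origin. See \cite[Chapter XI]{RY} and \cite[Section 2]{CP}. These facts guide the computations below, which are carried out directly.

\subsection{Notation and independent particles.}\quad Throughout, $N$ is large and
$$\lambda=\log N\,,\qquad\Lambda=e^{\sqrt\lambda}\,,\qquad\ell=\Lambda/\sqrt N\,,\qquad D^{i,j}=X^i-X^j\,.$$
Every power of $\lambda$ is $o(\Lambda)$. Constants $c,C$ may depend on $K,T,L,\rho_0^\pm$, but never on $N$ or $\nu$. An event is \emph{negligible} if its probability is at most $e^{-c\lambda^2}$. A union of polynomially many such events is again negligible.

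Fix $\kappa$ with $|K(x)|\leq\kappa/|x|$, and a smooth $\vartheta$ with $\one_{B(0,1)}\leq\vartheta\leq\one_{B(0,2)}$. Fix also a smooth radial probability density $\chi$, supported in the unit ball and positive for $|x|\leq1/2$, and put $\chi_\ell=\ell^{-2}\chi(\cdot/\ell)$. For $z\in(\R^2)^N$ define
$$\M(z)=\sup_x\frac1N\sum_j\chi_\ell(x-z^j)\,,\qquad n(z,r)=\sup_x\,\#\{j:|z^j-x|\leq r\}\,.$$
The function $\M$ is continuous. By covering, with an absolute constant $C$,
\begin{equation}\label{eqcount}
n(z,r)\leq C\,\M(z)\,Nr^2\quad(r\geq\ell)\,,\qquad\M(z)\leq C\,n(z,\ell)/\Lambda^2\,.
\end{equation}
The smoothed force $K_\ell=\chi_\ell*K*\chi_\ell$ satisfies $|K_\ell(x)|\leq C/(|x|+\ell)$ and $|\nabla K_\ell|\leq C\ell^{-2}$. Since $\chi$ is even, a Taylor expansion for $|x|\geq4\ell$ gives
\begin{equation}\label{eqdiff}
|K(x)-K_\ell(x)|\leq C\,\frac{\one_{|x|\leq\ell}}{|x|}+C\,\frac{\ell^2}{(|x|+\ell)^3}\,.
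\end{equation}

\begin{lemma}\label{lemY}
Let $M_0=2L+1$. Outside a negligible event, for all $i$, all $0\leq s\leq t\leq T$ and all $|x|\leq N$:
\begin{itemize}
\item[(i)] $|B^i_t-B^i_s|<\lambda\,(\sqrt{t-s}+N^{-5})$;
\item[(ii)] $|Y^i_t|\leq N/2$ and $\M(Y_t)\leq M_0$;
\item[(iii)] $\big|\frac1N\sum_jq_jK_\ell(x-Y^j_t)-u_t(x)\big|\leq C\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the time grid of mesh $N^{-10}$. Outside a negligible event, each $B^i$ oscillates by at most $\lambda N^{-5}/4$ on each cell, and $|B^i_t-B^i_s|\leq\lambda\sqrt{t-s}/4$ for grid points $s,t$. This gives (i). It follows that $|Y^i_t|\leq N/2$ and that $Y^i$ moves by at most $N^{-4}$ during a cell.

Fix $(t,x)$. The i.i.d. variables $\chi_\ell(x-Y^j_t)$ are bounded by $C\ell^{-2}$ and have mean at most $2L$. The i.i.d. variables $q_jK_\ell(x-Y^j_t)$ are bounded by $C/\ell$ and have second moment at most $C\lambda$. Their mean $\chi_\ell*\chi_\ell*u_t(x)$ is within $2L\ell$ of $u_t(x)$. By Bernstein's inequality, the two averages are within $1/2$ and $\ell$ of their respective means, except with probability $Ce^{-c\Lambda^2/\lambda}$.

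Take a union bound over grid times and over $x\in N^{-10}\mathbb Z^2\cap B(0,2N)$. As $\chi_\ell$ and $K_\ell$ are $CN^{3/2}$-Lipschitz, moving $(t,x)$ to the grid changes the averages and their means by $O(N^{-2})$.
\end{proof}

\subsection{The distance between two particles.}\quad Consider the Coulomb case. Fix $i\neq j$, write $D=D^{i,j}$, and let $F^i,F^j$ be the drifts exerted on $i$ and $j$ by the other $N-2$ particles. With the planar Brownian motion $\tilde B=(B^i-B^j)/\sqrt2$, It\^o's formula gives
\begin{equation}\label{eqito}
d|D_t|^2=4\sqrt\nu\,D_t\cdot d\tilde B_t+\Big(8\nu+\frac{4q_iq_j}{N}\Big)dt+2D_t\cdot(F^i_t-F^j_t)\,dt\,.
\end{equation}
So $|D|^2/(4\nu)$ is a perturbed squared Bessel process of dimension $2+q_iq_j/(N\nu)$. For opposite charges this dimension is negative exactly when $N\nu<1/2$.

\subsection{The case $N\nu<1/2$.}\quad We prove the third item of Theorem \ref{thmmain}. Put $r_1=N^{-9/10}$ and $r_2=N^{-4/5}$. Let $G\in\F_0$ be the event that $\M(X_0)\leq M_0$ and that no particle initially has two others within distance $r_2$. By Lemma \ref{lemY}, $\P(G^c)\leq CN^3r_2^4+o(1)\to0$. We work on $G$.

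Call $i$ and $j$ \emph{partners} if $|D^{i,j}_0|\leq r_1$. A particle has at most one partner. Let $\sigma$ be the minimum of $\zeta$, of $1/N$, and of the first time at which a particle without partner has moved by $r_1/10$ or a particle with a partner has moved by $10r_1$.

Before $\sigma$, the distance between two non partners is at least half its initial value. By \eqref{eqcount}, the force exerted on a particle by all its non partners is then at most
$$\frac2N\Big(\frac1{r_1}+\frac{C\Lambda^2}{r_2}\Big)+C\leq H\,,$$
for some constant $H$. The three terms correspond to initial distances in $(r_1,r_2]$, in $(r_2,\ell]$ and beyond $\ell$.

By Lemma \ref{lemY}(i), a particle without partner moves by $O(\lambda/N)=o(r_1)$ before $\sigma$. So does the midpoint of two partners, because $K$ is odd. For two partners, $|D|\leq21r_1$ before $\sigma$. The drift in \eqref{eqito} then contributes $O(r_1/N)$, and the martingale has bracket $O(r_1^2/N^2)$. Outside a negligible event we get $|D_t|^2\leq r_1^2+O(\lambda r_1/N)\leq4r_1^2$ up to $\sigma$, so each partner moves by at most $2r_1$. Hence
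\begin{equation}\label{eqsigma}
\sigma=\zeta\wedge N^{-1}\quad\text{on $G$, outside a negligible event.}
\end{equation}

Put $g=4-8\gamma>0$ and $r=g/(8HN)$, and let $\varepsilon\in(0,1)$. Let $Q$ be the number of pairs of opposite charges at initial distance at most $\varepsilon r$. Then
$$\E Q\to\pi\Big(\frac{\varepsilon g}{8H}\Big)^2\int\rho_0^+\rho_0^-\,dx>0\,,\qquad\E Q^2\leq\E Q+(\E Q)^2+C/N\,.$$
So $\P(Q\geq1)\geq(\E Q)^2/\E Q^2$ is bounded from below.

On $G\cap\{Q\geq1\}$ select such a pair in an $\F_0$-measurable way. Its members are partners. Let $\sigma'$ be the minimum of $\sigma$ and of the first time at which $|D|=r$. Before $\sigma'$ the drift in \eqref{eqito} is at most $-g/N+4Hr=-g/(2N)$, so that
$$\E\big[|D_{\sigma'}|^2\,\big|\,\F_0\big]+\frac g{2N}\,\E[\sigma'\,|\,\F_0]\leq\varepsilon^2r^2\,.$$
The events $\{|D_{\sigma'}|=r\}$ and $\{\sigma'=1/N\}$ thus have conditional probabilities at most $\varepsilon^2$ and $\varepsilon^2g/(32H^2)$. Choose $\varepsilon$ so that the sum is at most $1/2$. With conditional probability at least $1/2$ we then have $\sigma=\sigma'<1/N$. In view of \eqref{eqsigma}, this proves the claim.

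\subsection{Collisions in a sparse configuration.}\quad We return to a general $K$. A Bessel process of dimension larger than $3/2$ has a power $-3/2$ which is locally integrable in time. The next lemma shows that the distances $|D^{i,j}|$ keep this property while each particle has few neighbours. Set $V^i_t=\{j\neq i:|D^{i,j}_t|\leq\ell\}$.

\begin{lemma}\label{lembes}
There is an absolute constant $c_0>0$ with the following property. Let $1/N\leq\nu\leq1$ and let $\sigma\leq T$ be a stopping time. Suppose that $dX^i=\sqrt{2\nu}\,dB^i+b^i\,dt$ on $[0,\sigma]$, and that $\int_0^\sigma|D^{i,j}|^{-1}dt<\infty$ almost surely. Suppose also that, for almost every $t<\sigma$ and all $i$,
$$|b^i_t|\leq\frac\kappa N\sum_{j\neq i}|D^{i,j}_t|^{-1}\,,\qquad\text{and}\qquad b^i_t=0\ \text{ unless }\ \kappa\,\#V^i_t\leq c_0N\nu\,.$$
Then $\E\int_0^\sigma\sum_{i\neq j}|D^{i,j}_t|^{-3/2}dt\leq N^7$.
\end{lemma}

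\begin{proof}
By stopping and monotone convergence, we may assume that $\int_0^\sigma\sum_{i\neq j}|D^{i,j}|^{-1}dt$ is bounded. For $0<\eta\leq N^{-3}$ put $g(r)=(r+\eta)^{-1/2}$ and $h(r)=g(r)/r$. For $0<\varepsilon\leq1$ put
$$s(x)=(|x|^2+\varepsilon^2)^{1/2}\,,\qquad\psi(x)=2\,\vartheta(x)\,(s(x)+\eta)^{1/2}\,.$$
On the unit ball,
$$\Delta\psi=g(s)\Big(\frac2s-\frac{|x|^2}{s^3}-\frac{|x|^2}{2s^2(s+\eta)}\Big)\geq\frac{h(s)}2\,.$$
Hence $0\leq\psi\leq C$, $|\nabla\psi(x)|\leq Cg(|x|)$ and $\Delta\psi\geq h(s)/2-C$ on $\R^2$, with absolute constants. The second order part of the generator of $D^{i,j}$ is $2\nu\Delta$. Apply It\^o's formula to $\sum_{i\neq j}\psi(D^{i,j})$ and let $\varepsilon\to0$. We find, with $C_0$ absolute,
\begin{equation}\label{eqh}
\nu\,\E\int_0^\sigma\sum_{i\neq j}h(|D^{i,j}|)\,dt\leq CN^2+C_0\,\E\int_0^\sigma\sum_{i\neq j}g(|D^{i,j}|)\,|b^i|\,dt\,.
\end{equation}
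Both sides are finite.

Fix $i$ with $b^i\neq0$ and write $r_j=|D^{i,j}|$. We have $|b^i|\leq\kappa/\ell+\frac\kappa N\sum_{k\in V^i}r_k^{-1}$, and $g(r_j)\leq\ell^{-1/2}$ for $j\notin V^i$. Therefore
$$\sum_{j\neq i}g(r_j)|b^i|\leq\sum_{j\neq i}\Big(\frac{\kappa\,g(r_j)}\ell+\frac\kappa{\sqrt\ell\,r_j}\Big)+\frac\kappa N\sum_{j,k\in V^i}\frac{g(r_j)}{r_k}\,.$$
Since $g$ and $1/r$ both decrease, $g(r_j)/r_k\leq h(r_j)+h(r_k)$. So the last sum contributes at most $2c_0\nu\sum_jh(r_j)$. A term of the first sum is at most $CN^{-5/4}h(r_j)\leq c_0\nu h(r_j)$ if $r_j\leq N^{-3}$, and at most $CN^{13/4}$ otherwise.

With $c_0=1/(6C_0)$, half of the left hand side of \eqref{eqh} absorbs the terms containing $h$. This yields $\E\int_0^\sigma\sum h(|D^{i,j}|)\,dt\leq CN^{21/4}/\nu\leq N^7$. Finally let $\eta\to0$.
\end{proof}

\section{Comparison with the non linear process.}\label{seccomp}

In this section we prove \eqref{eqmain} for an arbitrary solution $(X,\zeta)$.

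\subsection{Scales and a stopping time.}\quad Two constants will be chosen below. The first, $M_1$, is an absolute multiple of $M_0$ and is fixed in Lemma \ref{lemdens}. The second, $a\geq3$, is fixed in subsection \ref{secstab}. No constant $C$ depends on $a$, although the lower bound on $N$ does. We take $A=3a+3$, so that $N\nu\geq\Lambda^{3a+3}$, and we set
$$\delta=\Lambda^a\ell\,,\qquad\tau_0=\ell^2/\nu\,,\qquad\tau=\delta^2/\nu\,.$$
Then $\delta$ is the right hand side of \eqref{eqmain}, and
\begin{equation}\label{eqscales}
N^{-1}\leq\tau_0\leq\tau\leq\tau\delta/\ell\leq\Lambda^{-1}\,.
\end{equation}
The intervals $I_k=[k\tau_0,(k+1)\tau_0]\cap[0,T]$ are called windows. With $r_0=e^{-\lambda^2}$, define
\begin{align*}
U^i_t&=X^i_t-Y^i_t\,,& W^i_t&=\frac1N\sum_{j=1}^Nq_jK_\ell(D^{i,j}_t)-u_t(X^i_t)\,,\\
S^i_t&=\frac1N\sum_{j\in V^i_t}\frac1{|D^{i,j}_t|}\,,& R_t&=\sum_{i\neq j}\frac{\one_{|D^{i,j}_t|\leq r_0}}{|D^{i,j}_t|}\,.
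\end{align*}
Let $\sigma$ be the minimum of $\zeta$ and of the first time $t$ at which one of the following inequalities fails:
\begin{itemize}
\item[(a)] $\max_i(|U^i_t|+|W^i_t|)<\delta$;
\item[(b)] $\M(X_t)<2M_1$;
\item[(c)] $\int_{I_k\cap[0,t]}S^i_s\,ds<\Lambda\ell\tau_0$ for all $i$ and $k$;
\item[(d)] $\int_0^tR_s\,ds<N^{-3}$;
\item[(e)] the inequality of Lemma \ref{lemY}(i), for all $i$ and all $s\leq t$.
\end{itemize}
All these quantities are continuous in $t$. (For $u$, note that it is the uniform limit of its mollifications, and that $\rho^\pm$ is weakly continuous.) We shall show that, outside a negligible event, (a)--(e) all hold at time $\sigma$. This forces $\sigma=\zeta$.

Condition (e) is settled by Lemma \ref{lemY}. By (b) and \eqref{eqcount}, $\#V^i_t\leq C\Lambda^2=o(N\nu)$ before $\sigma$. So Lemma \ref{lembes} applies and gives $\E\int_0^\sigma R\,dt\leq r_0^{1/2}N^7$. By Markov's inequality, (d) fails at time $\sigma$ only on a negligible event.

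Next, \eqref{eqdiff}, \eqref{eqcount} and (b) show that, for $t<\sigma$,
\begin{equation}\label{eqe}
dX^i_t=\sqrt{2\nu}\,dB^i_t+q_iu_t(X^i_t)\,dt+e^i_t\,dt\,,\qquad|e^i_t|\leq|W^i_t|+C(S^i_t+\ell)\,.
\end{equation}
The term $j=i$ in $W^i$ is $O(1/(N\ell))=O(\ell)$ and is included in this bound. Using (a) and (c), we deduce that
\begin{equation}\label{eqincr}
\int_s^t|e^i_v|\,dv+|U^i_t-U^i_s|\leq C\delta\,(t-s+\tau_0)\qquad(s\leq t\leq\sigma)\,.
\end{equation}

We denote by $\Phi^\pm_{s,t}$ the flow of the vector field $\pm u$. For $0\leq t-s\leq\tau$, this map and its inverse are $2$-Lipschitz.

\subsection{The short range forces.}\quad Two opposite charges have a relative velocity of order one, which is large compared with their diffusion at scale $\ell$. We remove this velocity by following the flows $\Phi^\pm$.

\begin{lemma}\label{lemshort}
Outside a negligible event, $\int_{I_k\cap[0,\sigma]}S^i_t\,dt\leq2\lambda^4\ell\tau_0$ for all $i$ and $k$. In particular \textup{(c)} holds at time $\sigma$.
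\end{lemma}

\begin{proof}
Let $f(x)=2\vartheta(x/\ell)(|x|^2+r_0^2)^{-1/2}$ and $\tilde S^i=\frac1N\sum_{j\neq i}f(D^{i,j})$. Then $S^i\leq\tilde S^i+R$. Let $P_v=e^{2\nu v\Delta}$. From $f\leq2/|x|$ and $|\nabla f|\leq Cr_0^{-2}$ we get
\begin{equation}\label{eqheat}
\|P_vf\|_\infty\leq\frac C{\sqrt{\nu v}}\,,\qquad\|\nabla P_vf\|_\infty\leq\frac C{r_0^2+\nu v}\,.
\end{equation}

Fix a window, with right endpoint $s_+$, and a time $s$ in it. Write $\E_s=\E[\,\cdot\,|\F_s]$, and work on $\{s<\sigma\}$. For $t\in[s,s_+]$ put $\xi^i_t=\Phi^{q_i}_{s,t}(X^i_s)$, which is $\F_s$-measurable, and $G^i_t=X^i_t-\xi^i_t$. Up to $\sigma$,
$$G^i_t=\sqrt{2\nu}\,(B^i_t-B^i_s)+\int_s^tb^i_v\,dv\,,\qquad|b^i_v|\leq L|G^i_v|+|e^i_v|\,.$$
By (e), \eqref{eqincr}, \eqref{eqscales} and Gronwall's lemma, $|G^i_t|\leq4\lambda\ell$ up to $\sigma$. Consequently
\begin{equation}\label{eqb}
|b^i_v|\leq C(\delta+\tilde S^i_v+R_v)\qquad(v<\sigma)\,.
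\end{equation}

Fix $i$ and $t\in(s,s_+]$, and consider the $\F_s$-measurable set
$$J=\{j\neq i:|\xi^i_t-\xi^j_t|\leq9\lambda\ell\}\,.$$
If $j\notin J$ and $t<\sigma$, then $|D^{i,j}_t|>2\ell$ and $f(D^{i,j}_t)=0$. Pulling back by each of the two flows and using (b) at time $s$, we see that $\#J\leq CN\lambda^2\ell^2$.

For $j\in J$, apply It\^o's formula on $[s,t\wedge\sigma]$ to the non negative process
$$v\mapsto(P_{t-v}f)(\xi^i_t-\xi^j_t+G^i_v-G^j_v)\,.$$
Its second order terms cancel with its time derivative, and it equals $f(D^{i,j}_t)$ at $v=t$. By \eqref{eqheat},
$$\E_s\big[f(D^{i,j}_t)\one_{t<\sigma}\big]\leq\frac C{\sqrt{\nu(t-s)}}+C\int_s^t\frac{\E_s\big[(|b^i_v|+|b^j_v|)\one_{v<\sigma}\big]}{r_0^2+\nu(t-v)}\,dv\,.$$
Define $m(t)=\max_i\E_s[\tilde S^i_t\one_{t<\sigma}]$, using jointly measurable versions. This function is bounded, since $f$ is. Summing over $j\in J$ and using \eqref{eqb},
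$$m(t)\leq C\lambda^2\ell^2\left(\frac1{\sqrt{\nu(t-s)}}+\int_s^t\frac{\delta+m(v)+\E_s[R_v\one_{v<\sigma}]}{r_0^2+\nu(t-v)}\,dv\right).$$
Now integrate over $t\in[s,s_+]$. We have $\int_0^{\tau_0}(\nu v)^{-1/2}dv=2\ell/\nu$ and $\int_0^{\tau_0}(r_0^2+\nu v)^{-1}dv\leq C\lambda^2/\nu$. Together with (d), this gives
$$\int_s^{s_+}m\,dt\leq C\lambda^2\ell\tau_0+C\lambda^4\tau_0\Big(\delta\tau_0+\int_s^{s_+}m\,dt+N^{-3}\Big)\,.$$
By \eqref{eqscales}, $\lambda^4\tau_0\to0$, $\lambda^4\tau_0\delta\leq\ell$ and $N^{-3}\leq\ell\tau_0$. Hence, for every $s$ in the window and every $i$,
$$\E_s\int_s^{s_+}\tilde S^i_t\,\one_{t<\sigma}\,dt\leq\alpha:=C\lambda^2\ell\tau_0\,.$$
This bound is trivially true on $\{s\geq\sigma\}$ as well.

We conclude by Khasminskii's argument. Let $\mathcal A=\int_{I_k}\tilde S^i_t\one_{t<\sigma}\,dt$. Writing $\mathcal A^n$ as an integral over ordered times and conditioning successively, we get $\E\mathcal A^n\leq n!\,\alpha^n$. Thus $\E e^{\mathcal A/(2\alpha)}\leq2$, and the event $\{\mathcal A>\lambda^4\ell\tau_0\}$ is negligible. There are at most $CN^2$ pairs $(i,k)$, and $\int_0^\sigma R\,dt\leq\ell\tau_0$. The lemma follows.
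\end{proof}

\subsection{The density at scale $\ell$.}\quad Condition (a) controls the density of $X$ only at the scale $\delta$, which is much larger than $\ell$. During a time $\tau$, however, the noise spreads each particle over a distance $\delta$, while $U$ changes by $o(\ell)$. This restores the bound at scale $\ell$. We need it for all the configurations $Z^\theta_t=Y_t+\theta U_t$, $\theta\in[0,1]$.

\begin{lemma}\label{lemdens}
For a suitable absolute multiple $M_1$ of $M_0$, outside a negligible event, $\M(Z^\theta_t)\leq M_1$ for all $t\leq\sigma$ and $\theta\in[0,1]$. In particular \textup{(b)} holds at time $\sigma$.
\end{lemma}

\begin{proof}
Fix $t'\in[\tau,T]\cap N^{-10}\mathbb Z$ and $\theta'\in[0,1]\cap N^{-1}\mathbb Z$, and let $s=t'-\tau$. Put $\xi^i=\Phi^{q_i}_{s,t'}(Y^i_s)$ and
$$\Xi^i=\xi^i+\theta'\,U^i_s\one_{s<\sigma}+\sqrt{2\nu}\,(B^i_{t'}-B^i_s)\,.$$
Given $\F_s$, the $\Xi^i$ are independent Gaussian vectors with covariance $2\delta^2\,\mathrm{Id}$, centred within $\delta$ of the $\xi^i$. On the $\F_s$-measurable event $\{\M(Y_s)\leq M_0\}$ we have $n(\xi,\delta)\leq CM_0N\delta^2$. On this event, for every $x$,
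$$\sum_i\P\big(|\Xi^i-x|\leq3\ell\,\big|\,\F_s\big)\leq\frac{C\ell^2}{\delta^2}\sum_ie^{-|\xi^i-x|^2/(8\delta^2)}\leq C_*M_0\Lambda^2\,,$$
with $C_*$ absolute. By Chernoff's bound, the number of $\Xi^i$ within $3\ell$ of $x$ is at most $2C_*M_0\Lambda^2$, except with conditional probability $e^{-c\Lambda^2}$. Outside a negligible event, this holds for all $t'$, all $\theta'$ and all $x\in\ell\mathbb Z^2\cap B(0,2N)$, and the conclusions of Lemma \ref{lemY} hold too.

Let now $2\tau\leq t\leq\sigma$ and $\theta\in[0,1]$. Choose grid points $t'\in[t-N^{-10},t]$ and $\theta'$ with $|\theta-\theta'|\leq1/N$. Then $s<\sigma$. By Lemma \ref{lemY}(i) and Gronwall's lemma, $Y^i$ stays within $4\lambda\delta$ of $\Phi^{q_i}_{s,\cdot}(Y^i_s)$ on $[s,t']$. Hence
$$\big|Y^i_{t'}-\xi^i-\sqrt{2\nu}\,(B^i_{t'}-B^i_s)\big|\leq4L\lambda\delta\tau\,.$$
Together with \eqref{eqincr} and \eqref{eqscales}, this gives
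$$|Z^{\theta,i}_t-\Xi^i|\leq N^{-4}+4L\lambda\delta\tau+C\delta\tau+\delta/N\leq\ell\,.$$
All the $Z^{\theta,i}_t$ lie in $B(0,N)$. It follows that $n(Z^\theta_t,\ell)\leq2C_*M_0\Lambda^2$.

If $t\leq2\tau\wedge\sigma$, then $|U^i_t|\leq C\delta\tau\leq\ell$, because $U_0=0$. So $n(Z^\theta_t,\ell)\leq n(Y_t,2\ell)$. In both cases \eqref{eqcount} concludes.
\end{proof}

\subsection{Stability of the long range forces.}\label{secstab}\quad For $h\in(\R^2)^N$ and $p\geq2$, write $\|h\|_p=(\frac1N\sum_i|h^i|^p)^{1/p}$. The operator $H\mapsto\nabla K*H$ is a Fourier multiplier whose symbol is smooth away from $0$ and homogeneous of degree $0$. By the Calder\'on--Zygmund theorem \cite{St}, its norm on $L^p(\R^2)$ is at most $Cp$ for $p\geq2$. Here is the discrete version we need.

\begin{lemma}\label{lemCZ}
Let $x,z\in(\R^2)^N$ satisfy $\M(x)\leq M_1$ and $\M(z)\leq M_1$. Then the vectors $v^i=\frac1N\sum_j\nabla K_\ell(x^i-z^j)\,h^j$ satisfy $\|v\|_p\leq CM_1\,p\,\|h\|_p$.
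\end{lemma}

\begin{proof}
Let $H(y)=\frac1N\sum_j\chi_\ell(y-z^j)h^j$. By H\"older's inequality,
$$|H(y)|^p\leq M_1^{p-1}\,\frac1N\sum_j\chi_\ell(y-z^j)|h^j|^p\,,$$
so that $\|H\|_{L^p}\leq M_1^{1-1/p}\|h\|_p$. Since $v^i=(\chi_\ell*\nabla K*H)(x^i)$, Jensen's inequality gives $\|v\|_p^p\leq M_1\|\nabla K*H\|_{L^p}^p$.
\end{proof}

We take $p=\sqrt\lambda$, so that $N^{1/p}=e^p=\Lambda$, and we discard all the negligible events met so far. For $t\leq\sigma$,
$$W^i_t=\Big(\frac1N\sum_jq_jK_\ell(X^i_t-Y^j_t)-u_t(X^i_t)\Big)-\int_0^1\frac1N\sum_jq_j\nabla K_\ell(X^i_t-Z^{\theta,j}_t)\,U^j_t\,d\theta\,.$$
As $|X^i_t|\leq N$, Lemma \ref{lemY}(iii) bounds the first term. Lemmas \ref{lemdens} and \ref{lemCZ} bound the second one. Thus
\begin{equation}\label{eqW}
\|W_t\|_p\leq C\ell+Cp\,\|U_t\|_p\,.
\end{equation}
Subtract \eqref{eqY} from \eqref{eqe}. By \eqref{eqW} and (c), for $t\leq\sigma$,
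$$\|U_t\|_p\leq C_1p\int_0^t\|U_s\|_p\,ds+C\Lambda\ell\,,$$
where $C_1$ depends only on $K$ and $L$. Gronwall's lemma yields $\|U_t\|_p\leq C\Lambda^{1+C_1T}\ell$. Since $\max_i|h^i|\leq\Lambda\|h\|_p$, a second use of \eqref{eqW} gives
$$\max_i\big(|U^i_t|+|W^i_t|\big)\leq Cp\,\Lambda^{2+C_1T}\ell\qquad(t\leq\sigma)\,.$$
We now fix $a=3+C_1T$. The right hand side is then smaller than $\delta$, so (a) holds at time $\sigma$. All five conditions have been checked, and we have proved the following.

\begin{theorem}\label{thmcomp}
Assume that $N^{-1}\Lambda^A\leq\nu\leq1$. For every solution of \eqref{eqsys}, outside a negligible event, \eqref{eqmain} holds and $\M(X_t)\leq M_1$ for all $t\leq\zeta$.
\end{theorem}

\section{Building the solutions.}\label{secsol}

\subsection{Existence of a weak solution.}\quad Let $N^{-1}\Lambda^A\leq\nu\leq1$. We switch the interaction off when some particle has too many neighbours. Put $n_0=c_0N\nu/(2\kappa)$ and
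$$\mathcal N(x)=\max_i\sum_{j\neq i}\vartheta\Big(\frac{x^i-x^j}\ell\Big)\,,\qquad\Theta(x)=1\wedge\Big(2-\frac{\mathcal N(x)}{n_0}\Big)_+\,.$$
For $\varepsilon>0$, replace $K$ by $(1-\vartheta(\cdot/\varepsilon))K$ in \eqref{eqsys} and multiply the drift by $\Theta(X_t)$. The new drift is bounded and Lipschitz, so there is a strong solution $X^\varepsilon$ on $[0,T]$. By Girsanov's theorem, its inverse distances are almost surely integrable in time. Lemma \ref{lembes} therefore applies with $\sigma=T$, and the drifts are bounded in $L^{3/2}(\Omega\times[0,T])$ uniformly in $\varepsilon$.

It follows that the laws of $(q,X^\varepsilon,B)$ are tight. By Skorokhod's theorem we may assume that, along a subsequence, they converge almost surely to some $(q,X,B)$, uniformly on $[0,T]$. The limit $B$ is a Brownian motion in the filtration generated by $(q,X,B)$. Fatou's lemma gives $\E\int_0^T|D^{i,j}_t|^{-3/2}dt<\infty$. In particular the $X^i_t$ are distinct for almost every $(\omega,t)$. Hence the drifts converge almost everywhere, and in $L^1$ by uniform integrability.

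So $X$ solves \eqref{eqsys} with its drift multiplied by $\Theta(X_t)$. With $\zeta=T\wedge\inf\{t:\mathcal N(X_t)\geq n_0\}$, the pair $(X,\zeta)$ is a solution in the sense of Definition \ref{defsol}. By Theorem \ref{thmcomp} and \eqref{eqcount}, outside a negligible event we have $\mathcal N(X_\zeta)\leq C\Lambda^2<n_0$, which forces $\zeta=T$. This completes the proof of the first item of Theorem \ref{thmmain}.

\subsection{The limit equation and the inviscid limit.}\label{secPDE}\quad We use Loeper's inequality \cite{Loe}: two non negative densities $\rho,\rho'$ with the same mass and finite second moments, both bounded by $L$, satisfy $\|\rho-\rho'\|_{\dot H^{-1}}\leq\sqrt L\,W_2(\rho,\rho')$.

\begin{lemma}\label{leminv}
Consider regular solutions with constant $L$ for two parameters $\nu,\nu'\in[0,1]$, with fields $u,u'$. Let $Y,Y'$ be the corresponding processes \eqref{eqY}, built from the same $(q,X_0,B)$. Then
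$$\E\sup_{t\leq T}|Y_t-Y'_t|^2+\sup_{t\leq T}\|u_t-u'_t\|_{L^2}^2\leq C\,(\sqrt\nu-\sqrt{\nu'})^2\,.$$
\end{lemma}

\begin{proof}
Since $|\hat K(\xi)|\leq C/|\xi|$, Loeper's inequality for each sign gives $\|u_t-u'_t\|_{L^2}^2\leq C\,\E|Y_t-Y'_t|^2$. Moreover $\E|(u_t-u'_t)(Y'_t)|^2\leq2L\|u_t-u'_t\|_{L^2}^2$, and
$$|Y_t-Y'_t|\leq|\sqrt{2\nu}-\sqrt{2\nu'}|\,|B_t|+\int_0^t\big(L|Y_s-Y'_s|+|(u_s-u'_s)(Y'_s)|\big)\,ds\,.$$
The result follows from Doob's inequality and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propPDE}]
Uniqueness is the case $\nu=\nu'$ of Lemma \ref{leminv}. For $\nu>0$, the usual fixed point argument gives a local solution in $L^1\cap W^{1,4}$. It is non negative, preserves mass, is smooth for $t>0$, and exists as long as $G=\sum_\pm\|\rho^\pm\|_{W^{1,4}}$ stays finite. Let $M=\max_\pm\|\rho^\pm\|_\infty\leq CG$. Splitting the convolutions at the distances $(e+G)^{-2}$ and $1$, and using $W^{1,4}\subset C^{1/2}$, we get
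$$\|u\|_\infty\leq C(1+M)\,,\qquad\|\nabla u\|_\infty\leq C(1+M)\log(e+G)\,.$$
Also $\|\nabla^2u\|_{L^4}\leq CG$ by the Calder\'on--Zygmund theorem. In the $L^4$ estimates of $\rho^\pm$ and $\nabla\rho^\pm$ the viscous term has the good sign. Therefore, uniformly in $\nu$,
$$G'\leq C(\|\nabla u\|_\infty+M)\,G\leq C(1+M)\,G\log(e+G)\,.$$
This bounds $G$ on a time interval independent of $\nu$. In the Coulomb case,
$$\partial_t\rho^\pm\pm u\cdot\nabla\rho^\pm-\nu\Delta\rho^\pm=-2\pi\rho^\pm(\rho^\pm-\rho^\mp)\,.$$
The right hand side is non positive where $\rho^\pm\geq\rho^\mp$. By the maximum principle $M$ does not increase, so $G$ is bounded on every $[0,T]$, uniformly in $\nu$.

Finally let $\nu\to0$. By Lemma \ref{leminv}, the densities converge weakly and the fields converge in $L^2$, uniformly in time. The fields are $L$-Lipschitz, so they also converge uniformly in space. The limit is a regular solution for $\nu=0$.
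\end{proof}

It remains to prove the second item of Theorem \ref{thmmain}. By \eqref{eqmain} and Lemma \ref{leminv} with $\nu'=0$, the left hand side of \eqref{eqinv} is at most $1/N+N^{-c\log N}+\delta+C\sqrt\nu$. Since $\delta^2=\tau\nu\leq\nu$ and $1/N\leq\nu$, we obtain \eqref{eqinv}. The pairs $(q_i,y^i_t)$ are i.i.d., with law given by the inviscid solution. The convergence of the empirical measures then follows from the law of large numbers.

\begin{remark}\label{remreg}
The estimate \eqref{eqmain} is uniform with respect to short range regularizations. Replace $K$ in \eqref{eqsys} by any bounded Lipschitz kernel $\tilde K$ such that
$$|\tilde K(x)-K(x)|\leq\kappa\,\min\big(|x|^{-1},\,N^{-1}|x|^{-3}\big)\,.$$
There is then a global strong solution. In Lemma \ref{lembes} and in section \ref{seccomp}, the force acting on the particles is used only through the bound $C/|x|$ and through \eqref{eqdiff}, and $\tilde K$ satisfies both. Hence \eqref{eqmain} and \eqref{eqinv} hold with $\zeta=T$, however short the smoothing length is. This is in contrast with the deterministic counterexamples of \cite{GMPS}.
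\hfill $\diamondsuit$
\end{remark}

\end{document}
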